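\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\bigskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Poincar\'e inequalities of every order and non-central limit theorems on Wiener space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Wiener functional is close in law to a Gaussian polynomial of
degree at most $k$ whenever its Malliavin derivative of order $k+1$ is small in
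operator norm. The bound, in Wasserstein distance, is linear in this norm up to
an arbitrarily small loss in the exponent, and no exponent larger than $1$ is
possible. This extends the second order Poincar\'e inequality, which is the
case $k=1$, to non-central limits of every degree. On a finite sum of Wiener
chaoses the condition is also necessary. We deduce that the fourth moment
theorem, and a finite moment criterion for each quadratic target in finitely
many variables, hold for all functionals with small third derivative. As an
example, we bound the distance for linear and bilinear functionals of Gaussian
subordinated fields.
\end{abstract}

\section{Introduction}

Nourdin and Peccati \cite{NP} used Stein's method to bound the distance between
a Wiener functional $X$ and a Normal random variable (r.v.) in terms of
$g_X=\E[\langle DX,-DL^{-1}X\rangle_\HH|X]$. Kusuoka and Tudor \cite{KT} and
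Eden and V\'{\i}quez \cite{EV} carried this bound to general targets $Z$. In
\cite{EV} it reads $d_W(X,Z)\le C\,\E|g_*(X)-g_X|$, where $g_*$ is computed from
the density of $Z$. To apply it one has to know that density and to control
$L^{-1}X$. Outside a fixed chaos the second task is hard: the $\chi^2$ limit
theorem in \cite{EV} is obtained by going through a full chaos expansion.

\bigskip

For Normal targets there is a way around $L^{-1}$. The second order Poincar\'e
inequality of Chatterjee \cite{C} and of Nourdin, Peccati and Reinert \cite{NPR}
says that $X$ is nearly Normal when the \emph{operator} norm of $D^2X$ is
small. One only has to differentiate $X$ twice. See \cite{Vid} for a refinement
and \cite{Viq} for a version on Wiener-Poisson space.

\bigskip

We know of no such inequality for non-central limits. The criteria of
\cite{APP} and \cite{Krein} for quadratic targets involve iterates of $L^{-1}$.
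For targets of higher degree, the closest results concern sequences that are
themselves polynomials of bounded degree. Herry, Malicet and Poly \cite{HMP}
proved that their limits are again Gaussian polynomials, and gave a qualitative
sufficient condition for the degree to drop (Theorems 1.2 and 1.4 there).
Assaad \cite{A} described the limits of a fixed chaos and classified those
having an exponential moment.

\bigskip

Which property of a general functional, then, forces its law to be nearly that
of a polynomial of degree $k$? Let $\cP_k$ be the class of Gaussian polynomials
of degree at most $k$, let $\sigma^2=\operatorname{Var}X$, and put
\[
\eps_k(X)=\E\bigl[\|D^{k+1}X\|_\op^2\bigr]^{1/2},\qquad
\|f\|_\op=\sup_{\|v_i\|_\HH\le1}\langle f,v_1\otimes\cdots\otimes v_{k+1}\rangle .
\]
Our main result (Theorem \ref{thm_main}) is that for all $k\ge1$ and
$\eta\in(0,1)$,
\begin{equation}\label{eqn_intro}
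\inf_{Z\in\cP_k}d_W(X,Z)\le C_{k,\eta}\,\sigma^{\eta}\,\eps_k(X)^{1-\eta}.
\end{equation}
The only hypothesis is $X\in\mathbb{D}^{k+1,2}$. The exponent $1$ cannot be
exceeded (Proposition \ref{prop_tight}). On a finite sum of chaoses,
$\eps_k(X_n)\to0$ is necessary as well as sufficient for all limit laws to lie
in $\cP_k$ (Theorem \ref{thm_converse}).

\bigskip

With the Hilbert-Schmidt norm in place of the operator norm,
(\ref{eqn_intro}) would be elementary, with $Z$ a truncation of the chaos
expansion of $X$. Here $Z$ may have nothing to do with that truncation. For
instance, let $X$ be the product of two independent copies of
$(2n)^{-1/2}\sum_{i\le n}(N_i^2-1)$, the $N_i$ being independent standard
Normals. It lies in the fourth chaos, so its truncation at degree $2$ is zero,
and yet $\eps_2(X)=O(n^{-1/2})$.

\bigskip

The proof does not use a Stein equation. We replace the underlying Gaussian
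measure by a low-dimensional one that preserves finitely many expectations. In
low dimension the two tensor norms are comparable, so the task is to control
$d_W$ with very few expectations. We achieve this by showing that distribution
functions in $\cP_k$ are nearly piecewise polynomial with very few pieces. That
step rests on a decomposition result of Kane \cite{Kane}.

The constant $C_{k,\eta}$ is not explicit, although Theorem \ref{thm_main} also
contains a weaker bound with explicit constants. We do not know whether one can
take $\eta=0$ for $k\ge2$, and we do not treat Wiener-Poisson space. For $k=1$
the bounds of \cite{C} and \cite{NPR} are linear and hold in total variation.
Our contribution is the case $k\ge2$.

\bigskip

Section \ref{sec_tools} fixes notation and carries out the reduction of
dimension. Section \ref{sec_poly} studies distribution functions of Gaussian
polynomials. Section \ref{sec_main} proves the main bound and applies it to
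quadratic targets, to finite sums of chaoses, and to Gaussian subordinated
fields.

\section{\label{sec_tools}Malliavin calculus and localization tools}

\subsection{Wiener space}

We follow \cite{Nualart}. Let $W$ be an isonormal Gaussian process over a real
separable Hilbert space $\HH$. We write $\mathcal{H}_j$ for the $j$th chaos,
$J_j$ for the projection onto it, $D$ for the Malliavin derivative, $D^*$ for
its adjoint, and $L=-D^*D$ for the generator of the Ornstein-Uhlenbeck
semigroup $T_t$. The letter $N$ denotes a standard Normal vector. A r.v.\ is
\emph{smooth} if it equals $f(N)$, where $N=(W(e_1),\dots,W(e_n))$ with
orthonormal $e_i$, and $f$ and all its derivatives have polynomial growth.
Smooth r.v.'s are dense in $\mathbb{D}^{k+1,2}$. Since
$\E\|D^{k+1}X\|^2_{\HH^{\otimes(k+1)}}=\sum_{j>k}\frac{j!}{(j-k-1)!}\|J_jX\|_2^2$,
\begin{equation}\label{eqn_HS}
\Bigl\|X-\sum_{j\le k}J_jX\Bigr\|_2^2\le\frac1{(k+1)!}\,
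\E\|D^{k+1}X\|^2_{\HH^{\otimes(k+1)}} .
\end{equation}

\subsection{The class $\cP_k$ and the Wasserstein distance}

We write $Z\in\cP_k$ if $Z$ has the law of an element of
$\mathcal{H}_0\oplus\cdots\oplus\mathcal{H}_k$ over some $\HH$. By
hypercontractivity, the $L^p$ norms with $1\le p<\infty$ are equivalent on
$\cP_k$, and $\|Z\|_p\le C_kp^{k/2}\|Z\|_2$. Consequently products, $L$, and
$(P,Q)\mapsto\langle DP,DQ\rangle_\HH$ send polynomials of bounded degree and
bounded $L^2$ norm to polynomials of the same kind, whatever the number of
variables.

Let $\Phi_X$ be the distribution function of $X$. We use
\[
d_W(X,Y)=\int_\R|\Phi_X-\Phi_Y|\le\E|X-Y|,\qquad
\E h(Y)-\E h(X)=\int_\R h'\,(\Phi_X-\Phi_Y)
\]
for Lipschitz $h$, and we set $d_W(X,\cP_k)=\inf_{Z\in\cP_k}d_W(X,Z)$.

\begin{description}
\item[Assumption A] $k\ge1$, and $X\in\mathbb{D}^{k+1,2}$ has variance $\sigma^2$.
\end{description}

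\subsection{Localization}

The next lemma is a Gaussian relative of the localization lemma of Lov\'asz and
Simonovits \cite{LS}. Its idea is to shrink the covariance only in directions
that do not affect the constraints. This comes from Eldan's stochastic
localization \cite{Eldan}, as used by Klartag \cite{Kl} and by Eldan, Koehler
and Zeitouni \cite{EKZ}. We give a variational proof.

\begin{lemma}\label{lem_needle}
Let $u_1,\dots,u_M:\R^n\to\R$ be continuous with polynomial growth. There are
$a\in\R^n$ and a linear map $A:\R^M\to\R^n$ of norm at most $1$ such that
$\E u_i(a+AN')=\E u_i(N)$ for all $i$, where $N'$ is standard Normal in $\R^M$.
\end{lemma}
\begin{proof}
For $a\in\R^n$ and symmetric $0\le S\le\mathrm{Id}$, let
$U_i(a,S)=\E u_i(a+S^{1/2}N)-\E u_i(N)$. Given $\lambda>0$, the continuous function
\[
\Theta(a,S)=|a|^2+2\operatorname{tr}S+\lambda\sum_iU_i(a,S)^2
\]
attains its minimum at some $(a,S)$, and this minimum is at most
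$\Theta(0,\mathrm{Id})=2n$.

Suppose $\operatorname{rank}S>M$. The $M$ functions $v\mapsto U_i(a+v,S)$ are
smooth on the range of $S$. So that range contains a unit vector $v$ along
which they all have zero derivative at the origin. The functions
$V_i(x,t)=U_i(a+xv,S-tvv^{\top})$ are smooth near $(0,0)$ and satisfy
$\partial_tV_i+\frac12\partial_x^2V_i=0$. Hence
$V_i(\pm\sqrt t,t)=V_i(0,0)+O(t^{3/2})$. Choose the sign so that
$\pm\langle a,v\rangle\le0$. Moving to $(a\pm\sqrt t\,v,S-tvv^\top)$ changes
$\Theta$ by at most $t-2t+O(t^{3/2})$, which is negative for small $t>0$. This
is a contradiction.

Thus $\operatorname{rank}S\le M$, $|a|^2\le2n$ and $\sum U_i^2\le2n/\lambda$.
Take a limit point of $(a,S)$ as $\lambda\to\infty$ and write $S=AA^\top$.
\end{proof}

\begin{proposition}\label{prop_tests}(Finitely many test functions)
Let $X$ be smooth and let $h_1,\dots,h_m$ be Lipschitz. There are r.v.'s $Y$
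and $Z$ on a common space such that
\begin{enumerate}
\item $Y$ has the mean and variance of $X$, and $\E h_i(Y)=\E h_i(X)$ for all $i$;
\item $Z$ is a polynomial of degree at most $k$ in $m+3$ independent standard
Normal variables, and $\|Z\|_2\le\|X\|_2$;
\item $\|Y-Z\|_2\le(m+3)^{k/2}\eps_k(X)/\sqrt{(k+1)!}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $X=f(N)$ and apply Lemma \ref{lem_needle} to the $M=m+3$ functions
$h_i\circ f$, $f$, $f^2$ and $\|\nabla^{k+1}f\|_\op^2$. Put $Y=f(a+AN')$ and
$Z=\sum_{j\le k}J_jY$. The first two points are immediate. A tensor of order
$k+1$ on $\R^M$ has squared Hilbert-Schmidt norm at most $M^k$ times its
squared operator norm, as one sees by fixing its first $k$ indices. Since
$\|A\|\le1$,
\[
\E\|D^{k+1}Y\|^2\le M^k\,\E\|\nabla^{k+1}f(a+AN')\|_\op^2=M^k\eps_k(X)^2 ,
\]
and (\ref{eqn_HS}) gives the third point.
\end{proof}

\section{\label{sec_poly}Distribution functions of Gaussian polynomials}

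Each test function in Proposition \ref{prop_tests} makes the bound worse, and
fixing an arbitrary law up to an error $\delta$ takes about $1/\delta$ of them.
The following result will let us use only $\delta^{-\eta}$. Write
$I_\delta=[-1/\delta,1/\delta]$.

\begin{theorem}\label{thm_pieces}
Given $k\ge1$ and $\eta\in(0,1)$, there are $C$ and $r$ with the following
property. For each $\delta\in(0,1/2)$ there is a finite family $\mathcal{C}$ of
functions on $I_\delta$ such that, with $s=C\delta^{-\eta}$,
\begin{enumerate}
\item each $c\in\mathcal{C}$ is bounded by $C$ and is piecewise polynomial of
degree at most $r$, with at most $s$ pieces;
\item $\log|\mathcal{C}|\le Cs\log(1/\delta)$;
\item for each polynomial $Z$ of degree at most $k$ in finitely many Normal
variables with $\|Z\|_2\le1$, some $c\in\mathcal{C}$ satisfies
$\|\Phi_Z-c\|_{L^1(I_\delta)}\le C\delta$.
\end{enumerate}
\end{theorem}

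We will argue by contradiction, so throughout this section we consider a
sequence $(Z_n,\delta_n)$, with $Z_n$ as in the third point and $\delta_n\to0$.
We drop the index $n$, take $n$ large, and pass to subsequences freely.
Constants in $O(\cdot)$ may depend on the sequence but not on $n$. A quantity
is \emph{negligible} if it is $O(\delta^A)$ for every $A$. We fix
$\beta\in(0,1/12]$.

\subsection{Decomposition into nondegenerate factors}

We need the following result of Kane (the decomposition proposition in Section
3.2 of \cite{Kane}).

\begin{lemma}\label{lem_Kane}(Kane)
Given $j$ and $c,A>0$, there is $C$ such that the following holds. Let $P$ be a
polynomial of degree $j$ in finitely many Normal variables, with $\|P\|_2\le1$
and $\PP(\|DP\|<\eps)>\eps^A$. Then there are at most $C$ pairs of polynomials
$a_l,b_l$ of degrees less than $j$, with $\deg a_l+\deg b_l=j$, such that
\[
\|a_l\|_2\|b_l\|_2\le C\eps^{-c}\|J_jP\|_2,\qquad
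\Bigl\|J_j\Bigl(P-\sum_la_lb_l\Bigr)\Bigr\|_2\le C\eps^{1-c}.
\]
\end{lemma}

Kane iterates this to obtain his diffuse decompositions. We run an iteration of
the same type, in order to control gradients outside a negligible event.

\begin{proposition}\label{prop_decomp}
Along a subsequence there are a fixed $m\ge0$, orthonormal polynomials
$q_1,\dots,q_m$, each in one of $\mathcal{H}_1,\dots,\mathcal{H}_k$, and a
polynomial $h$ of degree at most $k$ with coefficients $O(\delta^{-k^2})$, such
that $\|Z-h(q)\|_2=O(\delta)$ and
\begin{equation}\label{eqn_nondeg}
\sup_{|\theta|=1}\PP\bigl(\|D\langle\theta,q\rangle\|<\delta^\beta\bigr)
\quad\text{is negligible.}
\end{equation}
\end{proposition}
\begin{proof}
We maintain lists $V_j\subset\mathcal{H}_j$, $0\le j\le k$, whose lengths $m_j$
do not depend on $n$, and a polynomial $H$ in their entries. An entry of $V_j$
is given weight $\max(j,1)$. We require that $H$ has coefficients $O(1)$ and
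monomials of total weight at most $k$, and that
\begin{equation}\label{eqn_state}
\|v\|_2=O(\delta^{j-k})\ \text{ for }v\in V_j,\qquad\|Z-H(V)\|_2=O(\delta).
\end{equation}
At the start, $V_j=(J_jZ)$ and $H$ is the sum of the entries.

\medskip\noindent\textbf{Cleaning.} For each $j\ge1$, apply an orthogonal
$m_j\times m_j$ matrix to $V_j$ so that its entries become orthogonal, and
change $H$ accordingly. Then delete the entries of norm less than
$\delta^{k^2+1}$, setting them to $0$ in $H$. A monomial has at most $k$
factors, so (\ref{eqn_state}) is preserved. We clean at the start and after
each step below. The volume $\operatorname{vol}V_j$, which is the square root
of the Gram determinant, then satisfies
\begin{equation}\label{eqn_vol}
\delta^{(k^2+1)m_j}\le\operatorname{vol}V_j=O(\delta^{-km_j}).
\end{equation}

\noindent\textbf{A step at level $\boldsymbol j$.} Put
$\tau_j=\delta^{\beta5^{j-k-1}}$. Call level $j\ge1$ \emph{regular} if
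$\PP(\|D(Q+Q')\|<\tau_j^4)$ is negligible, uniformly over
$Q\in\operatorname{span}V_j$ and polynomials $Q'$ of degree less than $j$ with
$\|Q\|_2\ge\tau_j$ and $\|Q+Q'\|_2\le1$. Level $1$ is always regular.

Suppose level $j$ is not regular. Along a subsequence, Lemma \ref{lem_Kane}
applies to some $Q+Q'$, with $\eps=\tau_j^4$, $c=1/4$ and a fixed $A$. Dividing
by $\|Q\|_2$, we get a unit vector $Q\in\operatorname{span}V_j$ with
\[
Q=B+R,\quad B=\sum_lJ_j(a_lb_l),\quad\|R\|_2=O(\tau_j^2),\quad
\|a_l\|_2=O(\tau_j^{-1}),\quad\|b_l\|_2=1 .
\]
Only the top chaos components of $a_l$ and $b_l$ contribute to $B$. So we may
assume that $a_l$ and $b_l$ lie in chaoses of positive orders adding up to $j$.

For $v\in V_j$ let $t=\E[vQ]$ and $v'=v-tB=v-tQ+tR$. Then
\[
v=v'+\sum_l\Bigl((ta_l)\,b_l-\sum_{i<j}J_i(ta_lb_l)\Bigr).
\]
Replace each $v$ by $v'$ in $V_j$, add $ta_l$, $b_l$ and $J_i(ta_lb_l)$ to the
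lower lists, and substitute the above identity in $H$. The new lower entries
have norm $O(\delta^{j-k}/\tau_j)=O(\delta^{j-1-k})$, so all requirements are
preserved. The linear map $v\mapsto v'$ fixes the vectors orthogonal to $Q$ and
sends $Q$ to $R$. By Hadamard's inequality, it multiplies
$\operatorname{vol}V_j$ by at most $\|R\|_2\le\tau_j$.

\medskip\noindent\textbf{Termination.} Suppose the steps go on forever, and let
$j$ be the highest level treated infinitely often. From some step on, $V_j$
receives no new entries, so $m_j$ is eventually constant. After that, cleaning
preserves $\operatorname{vol}V_j$, and each step at level $j$ multiplies it by
at most $\tau_j$, a fixed positive power of $\delta$. This contradicts
(\ref{eqn_vol}) after finitely many steps. So we reach a state in which all
levels are regular.

\medskip\noindent\textbf{Conclusion.} Let $q$ consist of the normalized entries
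of $V_1,\dots,V_k$, and define $h$ by absorbing $V_0$ and the normalizing
factors into the coefficients of $H$. Given $|\theta|=1$, write
$\langle\theta,q\rangle=\sum_iQ_i$ with $Q_i\in\operatorname{span}V_i$. Let $j$
be the largest index with $\|Q_j\|_2\ge\tau_j$. The polynomial
$R=\sum_{i>j}Q_i$ has norm at most $k\tau_j^5$, so $\PP(\|DR\|>\tau_j^4/2)$ is
negligible by hypercontractivity. As $\tau_j^4/2\ge\delta^\beta$, regularity of
level $j$ gives (\ref{eqn_nondeg}).
\end{proof}

\subsection{Bounds for the density of the factors}

\begin{lemma}\label{lem_density}
Suppose $m\ge1$. Let $\widetilde q=q+\delta^{k^2+1}N'$, where $N'$ is standard
Normal in $\R^m$ and independent of $q$. Then
$\|Z-h(\widetilde q)\|_2=O(\delta)$, and for each $j\ge0$ the derivatives of
order $j$ of the density of $\widetilde q$ are uniformly
$O(\delta^{-5\beta(m+j)})$.
\end{lemma}
\begin{proof}
The first claim follows from the bound on the coefficients of $h$. For the
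second, let $Q=\langle\theta,q\rangle$ with $|\theta|=1$, and
$\Gamma=\|DQ\|^2$. Take a smooth $\chi:\R\to[0,1]$ that vanishes on
$(-\infty,1/2]$ and equals $1$ on $[1,\infty)$. Put
$G_0=\chi(\delta^{-2\beta}\Gamma)$ and
\[
G_{r+1}=D^*(G_r\Gamma^{-1}DQ)
=-G_r\Gamma^{-1}LQ-\langle D(G_r\Gamma^{-1}),DQ\rangle .
\]
Integration by parts gives $|\E[e^{itQ}G_0]|\le t^{-r}\E|G_r|$ for $t>0$. By
induction, $G_r$ is a sum of $O(1)$ terms
$\delta^{-2\beta a}\chi^{(a)}(\delta^{-2\beta}\Gamma)\,\Gamma^{-b}P$, where
$a+b\le2r$ and $P$ is a polynomial whose degree and norm are $O(1)$. Hence
$\E|G_r|=O(\delta^{-4\beta r})$. Also $\E|1-G_0|$ is negligible, by
(\ref{eqn_nondeg}). Since $r$ is arbitrary, $\E e^{i\langle\xi,q\rangle}$ is
negligible, uniformly over $|\xi|\ge\delta^{-5\beta}$. By Fourier inversion,
the derivatives in question are bounded by
\[
\int_{\R^m}|\xi|^j\,\bigl|\E e^{i\langle\xi,q\rangle}\bigr|\,
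\exp\bigl(-\delta^{2k^2+2}|\xi|^2/2\bigr)\,d\xi .
\]
The ball $|\xi|\le\delta^{-5\beta}$ contributes $O(\delta^{-5\beta(m+j)})$, and
the rest is negligible.
\end{proof}

\subsection{Approximation by piecewise polynomials}

We now integrate this density over $\{h\le y\}$. The dimension $m$ depends on
$\beta$ in an uncontrolled way, so the exponent in the number of pieces must
not involve $m$. We use a one-variable estimate that underlies the
parametrizations of Yomdin \cite{Y} and Gromov \cite{G}.

\begin{lemma}\label{lem_semialg}
Let $\varphi(t,u)$ be a bounded semialgebraic map on $\R^d\times\R$, and let
$p\ge1$. There are a constant $C$ and semialgebraic functions
$e_1(t)\le\dots\le e_K(t)$ such that $\varphi(t,\cdot)$ is $C^p$ away from
these points and
\[
|\partial_u^j\varphi(t,u)|\le C\bigl(\min_i|u-e_i(t)|\bigr)^{-j},\qquad j\le p .
\]
\end{lemma}
\begin{proof}
It suffices to treat one coordinate. By cell decomposition (Chapters 3 and 7 of
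\cite{vdD}), we can choose the $e_i$ so that on each complementary interval
$\varphi(t,\cdot)$ is $C^{p+1}$ and its derivatives up to order $p+1$ have
constant sign. Then $|\partial_u^j\varphi|$ is monotone there. With
$b=\min_i|u-e_i(t)|$, it is at least $|\partial_u^j\varphi(t,u)|$ throughout
$(u-b,u]$ or throughout $[u,u+b)$. For $j\ge1$, a finite difference of order
$j$ and step $b/(2j)$ on that side gives
$(b/2j)^j|\partial_u^j\varphi(t,u)|\le2^j\sup|\varphi|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_pieces}]
We first show that, for suitable $C$ and $r$, each $\Phi_Z$ is within $C\delta$
in $L^1(I_\delta)$ of a piecewise polynomial of degree at most $r$ with at most
$C\delta^{-\eta}$ pieces. Otherwise there are $(Z_n,\delta_n)$ for which this
fails with $C=r=n$. Comparison with the zero function shows that
$\delta_n\to0$. It is therefore enough to construct, along a subsequence,
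approximations of degree $O(1)$ with $O(\delta^{-\eta})$ pieces and error
$O(\delta)$.

Take $\beta=\eta/24$, $\lambda=\delta^{-6\beta}$ and $\Lambda=\log(1/\delta)$.
Apply Proposition \ref{prop_decomp}. If $m=0$, then $Z$ is within $O(\delta)$
of a constant and two pieces suffice. Otherwise let
$U=\delta^\beta\widetilde q+(\frac12,\dots,\frac12)$ and write
$h(\widetilde q)=g(U)$, with $g$ a polynomial of degree at most $k$. By Lemma
\ref{lem_density}, it suffices to approximate $\Phi=\Phi_{g(U)}$, and the
density $\rho$ of $U$ has derivatives of order $j$ bounded by
$O(\lambda^{m+j})$. Moreover $\PP(U\notin(0,1)^m)$ is negligible.

\medskip\noindent\textbf{Step 1: integrating one variable at a time.} We claim
that for $0\le i\le m$, uniformly in $y$,
\begin{equation}\label{eqn_repr}
\Phi(y)=\sum_{\pi\in\Pi_i}\int_{(0,1)^{m-i}}
\Psi_i\bigl(\varphi_i(\pi,y,u)\bigr)\,du+O(\delta^2).
\end{equation}
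Here $\varphi_i$ is a bounded semialgebraic map that does not depend on $n$,
$\Pi_i$ is a set of $O(\lambda^{i/m}\Lambda^i)$ parameter values, and $\Psi_i$
is smooth, with derivatives of order $j$ that are $O(\lambda^{m+j})$ on bounded
sets. For $i=0$, let $\pi$ be the vector of coefficients of $g$, let
$\varphi_0=(u,\mathbf 1_{\{g(u)\le y\}})$ on the cube and $0$ elsewhere, and
let $\Psi_0(u,z)=z\rho(u)$.

To pass from $i$ to $i+1$, let $u$ now denote the last integration variable,
and let $t$ collect all other arguments of $\varphi_i$. Put $w=\lambda^{-1/m}$,
and fix large integers $p$ and $A$. The points given by Lemma
\ref{lem_semialg} cut $(0,1)$ into $K+1$ intervals $(e,e+\Delta)$, possibly
empty, with $e$ and $\Delta$ semialgebraic in $t$. Using geometric
progressions, cut $(\delta^A,1-\delta^A)$ into $O(\Lambda/w)$ intervals
$(v,v+\ell)$ with $\ell\le w\min(v,1-v-\ell)$. For $x\in[0,1]$, Taylor's
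formula and the lemma give
\[
\varphi_i\bigl(t,e+(v+x\ell)\Delta\bigr)=\sum_{j<p}\gamma_jx^j+O(w^p),\qquad
\gamma_j=\frac{(\ell\Delta)^j}{j!}\,\partial_u^j\varphi_i(t,e+v\Delta).
\]
Define
\[
\varphi_{i+1}=(\ell\Delta,\gamma_0,\dots,\gamma_{p-1}),\qquad
\Psi_{i+1}(z,\gamma)=z\int_0^1\Psi_i\Bigl(\sum_{j<p}\gamma_jx^j\Bigr)dx .
\]
We regard $\varphi_{i+1}$ as a function of $t$ and of three new parameters,
namely $v$, $\ell$ and the index of the interval $(e,e+\Delta)$. We set it to
$0$ unless $\Delta>0$ and $0<\ell\le\min(v,1-v-\ell)$. It is semialgebraic, and
it is bounded by the lemma. The number of terms in (\ref{eqn_repr}) is
multiplied by $O(\Lambda/w)$. The new error is
$O(|\Pi_i|(\lambda^m\delta^A+\lambda^{m+1}w^p))$, which is $O(\delta^2)$ if $p$
and $A$ are large enough. The claim follows.

\medskip\noindent\textbf{Step 2: the variable $\boldsymbol y$.} Let $F(y)$ be
the sum in (\ref{eqn_repr}) for $i=m$. Apply Lemma \ref{lem_semialg} to
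$\varphi_m$ in the variable $y$, with $p=r$. Collecting the exceptional points
of all terms and the endpoints of $I_\delta$, we get a set $E$ of
$O(\lambda\Lambda^m)$ points. By the chain rule,
\[
|F^{(r)}(y)|=O\bigl(\Lambda^m\lambda^{m+r+1}\operatorname{dist}(y,E)^{-r}\bigr).
\]
On the $\delta^2$-neighborhood of $E$, whose length is $O(\delta)$, approximate
$\Phi$ by $0$. Cut the rest of $I_\delta$ into $O(|E|\lambda^2\Lambda)$
intervals $J$ with $|J|\le\lambda^{-2}\operatorname{dist}(J,E)$. On each of
them, $F$ is within $O(\Lambda^m\lambda^{m+1-r})$ of a Taylor polynomial of
degree $r-1$, and this is $O(\delta^2)$ for $r$ large. The total error in
$L^1(I_\delta)$ is $O(\delta)$. The number of pieces is
$O(\lambda^3\Lambda^{m+1})=O(\lambda^4)=O(\delta^{-\eta})$, as required.

\medskip\noindent\textbf{Step 3: a finite family.} Constants now depend only on
$k$ and $\eta$. Truncate each approximation to take values in $[0,1]$. This
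does not increase the error, and it multiplies the number of pieces by at most
$2r+1$. Shrink each piece to the largest subinterval with endpoints in
$\delta^3\mathbb{Z}$, and use the value $0$ on what is left. On each shrunken
piece, round the values of the polynomial at $r+1$ equally spaced nodes to
multiples of $\delta^2$, and interpolate. These changes cost at most $C\delta$
in $L^1(I_\delta)$, and they leave at most $(C/\delta)^{Cs}$ possible functions.
\end{proof}

\section{\label{sec_main}Poincar\'e bound of order $k+1$ in Wiener space}

\begin{theorem}\label{thm_main}(Poincar\'e bound)
Under Assumption A, for every integer $m\ge3$,
\begin{equation}\label{eqn_explicit}
d_W(X,\cP_k)\le\frac{54\,\sigma}m+\frac{(m+2)^{k/2}}{\sqrt{(k+1)!}}\,\eps_k(X).
\end{equation}
Moreover, for every $\eta\in(0,1)$,
\begin{equation}\label{eqn_main}
d_W(X,\cP_k)\le C\,\sigma^\eta\,\eps_k(X)^{1-\eta},
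\end{equation}
where $C$ depends only on $k$ and $\eta$.
\end{theorem}
\begin{proof}
Both sides of both bounds are continuous on $\mathbb{D}^{k+1,2}$. By density
and scaling, we may assume that $X$ is smooth, with mean $0$ and variance $1$.

For (\ref{eqn_explicit}), let $t_j=-\cot(\pi j/m)$ for $1\le j<m$, and apply
Proposition \ref{prop_tests} to the functions $(y-t_j)_+$. On each
$J=(t_j,t_{j+1})$, the monotone functions $\Phi_X$ and $\Phi_Y$ have the same
average, so
\[
\int_J|\Phi_X-\Phi_Y|\le|J|\bigl(\PP(X\in J)+\PP(Y\in J)\bigr).
\]
Since $|J|\le\frac{4\pi}m\inf_{y\in J}(1+y^2)$, these terms add up to at most
$16\pi/m$. The inequality $(|y|-R)_+\le y^2/(4R)$ shows that the two unbounded
intervals contribute at most $\frac12\tan(\pi/m)\le\pi/m$. Thus
$d_W(X,Y)\le54/m$, and (\ref{eqn_explicit}) follows.

For (\ref{eqn_main}), put $\delta=\eps_k(X)$. If $\delta=0$ then $X\in\cP_k$,
and if $\delta\ge1/2$ we compare $X$ with $0$. Otherwise take $\mathcal{C}$ and
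$s$ from Theorem \ref{thm_pieces}. Write $I=I_\delta$ and
$\Lambda=\lceil\log_2(2/\delta^2)\rceil$. We use the dyadic subintervals $Q$ of
$I$ of generations $0,\dots,\Lambda$. The smallest have length at most $\delta$.

\medskip\noindent\textbf{Step 1: choice of test functions.} For each
generation, draw $\lceil\log_2|\mathcal{C}|\rceil+\Lambda+2$ independent copies
of $\psi=\sum_Q\pm\mathbf 1_Q$. The sum is over the intervals of that
generation, and the signs are independent and fair. Fix $c\in\mathcal{C}$ and
$Q$. By flipping the sign attached to $Q$, we see that each $\psi$ of the
generation of $Q$ satisfies
\begin{equation}\label{eqn_detect}
\Bigl|\int_Q(\Phi_X-c)\Bigr|\le\Bigl|\int_I\psi\,(\Phi_X-c)\Bigr|
\end{equation}
with probability at least $1/2$. There are fewer than
$2^{\Lambda+1}|\mathcal{C}|$ pairs $(c,Q)$. By a union bound, there is a set
$\mathcal{T}$ of at most $Cs\Lambda^2$ functions, bounded by $1$, such that
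every pair $(c,Q)$ satisfies (\ref{eqn_detect}) for some $\psi\in\mathcal{T}$.

\medskip\noindent\textbf{Step 2: closeness on intervals.} Let
$\psi_*:I\to[-1,1]$ be any further measurable function. Extend the functions in
$\mathcal{T}\cup\{\psi_*\}$ by zero, and apply Proposition \ref{prop_tests} to
their primitives. For the resulting $Y$ and $Z$, choose $c\in\mathcal{C}$ with
$\|\Phi_Z-c\|_{L^1(I)}\le C\delta$. Then
$\|\Phi_Y-c\|_{L^1(I)}\le\tau:=C(s\Lambda^2)^{k/2}\delta$. Since
$\int\psi(\Phi_X-\Phi_Y)=0$ for each of our functions,
\begin{equation}\label{eqn_tested}
\Bigl|\int_I\psi\,(\Phi_X-c)\Bigr|\le\tau\qquad
\text{for all }\psi\in\mathcal{T}\cup\{\psi_*\}.
\end{equation}
Any interval $J\subset I$ is a disjoint union of at most $2\Lambda+2$ of our
dyadic intervals and a set of length at most $2\delta$. So (\ref{eqn_detect})
and (\ref{eqn_tested}) give
\begin{equation}\label{eqn_intervals}
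\Bigl|\int_J(\Phi_X-c)\Bigr|\le C\Lambda\tau\qquad
\text{for every interval }J\subset I.
\end{equation}

\noindent\textbf{Step 3: closeness in $\boldsymbol{L^1}$.} Use Step 2 with
$\psi_*=0$ to get $Z_1$ and $c_1$. Use it again with
$\psi_*=\operatorname{sign}(\Phi_X-c_1)$ to get $c_2$. We can cut $I$ into at
most $Cs$ intervals on which the piecewise polynomial $c_1-c_2$ has constant
sign. Both $c_1$ and $c_2$ satisfy (\ref{eqn_intervals}), so
$\|c_1-c_2\|_{L^1(I)}\le Cs\Lambda\tau$. By (\ref{eqn_tested}) for $c_2$,
\[
\|\Phi_X-c_1\|_{L^1(I)}=\int_I\psi_*(\Phi_X-c_2)+\int_I\psi_*(c_2-c_1)
\le Cs\Lambda\tau .
\]
Since $X$ and $Z_1$ have second moments at most $1$, the integral of
$|\Phi_X-\Phi_{Z_1}|$ outside $I$ is at most $\delta$. Altogether,
\[
d_W(X,Z_1)\le C\Lambda^{k+1}\delta^{1-\eta(1+k/2)} .
\]
As $\eta$ was arbitrary, this proves (\ref{eqn_main}).
\end{proof}

The exponent in (\ref{eqn_main}) is tight for every $k$.

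\begin{proposition}\label{prop_tight}
For each $k\ge1$ there are r.v.'s $X_t$ whose variance has a positive limit as
$t\downarrow0$, such that $\eps_k(X_t)$ is a positive constant times $t$ and,
for every $\eta>0$, $d_W(X_t,\cP_k)\ge c_\eta t^{1+\eta}$ for small $t$, with
$c_\eta>0$.
\end{proposition}
\begin{proof}
Let $K=\sup\{\E Z^4:Z\in\cP_k,\ \E Z^2=1\}$. By density and Lemma
\ref{lem_needle} with $M=2$, it suffices to consider polynomials in two
variables. So the supremum is attained at such a polynomial $P$, which is not
constant because $K\ge3$. By the Lagrange condition, $R=P^3-KP$ is orthogonal
to all polynomials of degree at most $k$. It is nonzero since $P$ is not
constant. For $X_t=P+tR$ we have $\eps_k(X_t)=t\,\eps_k(R)>0$ and
\[
\E X_t^4-K(\E X_t^2)^2=4t\,\E R^2+O(t^2).
\]
Let $Z\in\cP_k$ with $d=d_W(X_t,Z)\le1$. Then $\E|Z|$ is bounded, hence so is
each moment of $Z$. H\"older's inequality under an optimal coupling gives
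$|\E X_t^j-\E Z^j|\le C_\eta d^{1/(1+\eta)}$ for $j=2,4$. Since
$\E Z^4\le K(\E Z^2)^2$, we get $t\le C_\eta d^{1/(1+\eta)}$ for small $t$.
\end{proof}

\begin{corollary}\label{cor_seq}(Non-central limit theorem)
Let $X_n\in\mathbb{D}^{k+1,2}$ be bounded in $L^2(\Omega)$, with
$\eps_k(X_n)\to0$. Then every limit in law of a subsequence of $\{X_n\}$
belongs to $\cP_k$.
\end{corollary}
\begin{proof}
Either bound in Theorem \ref{thm_main} gives $d_W(X_n,\cP_k)\to0$. The class
$\cP_k$ is closed under convergence in law, by Theorem 1.2 of \cite{HMP}.
\end{proof}

\subsection{Convergence when $k=2$}

Corollary \ref{cor_seq} transfers moment criteria from polynomials to general
functionals. The first point below is the criterion of Nualart and Peccati
\cite{NuP}, with $\eps_2(X_n)\to0$ in place of membership in a chaos. The
second covers $\chi^2$ targets, with no condition on $g_{X_n}$. Its proof adapts
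an argument of Nourdin and Poly \cite{NPoly} for the second chaos.

\begin{corollary}\label{cor_moments}
Let $X_n\in\mathbb{D}^{3,2}$ be centered, with $\eps_2(X_n)\to0$.
\begin{enumerate}
\item If $\E X_n^2\to1$ and $\E X_n^4\to3$, then $X_n\to\mathcal{N}(0,1)$ in law.
\item Let $Z$ be a centered quadratic polynomial in finitely many Normal
variables. There is $M$, depending only on $Z$, such that $X_n\to Z$ in law
whenever $\E X_n^j\to\E Z^j$ for all $j\le M$.
\end{enumerate}
\end{corollary}
\begin{proof}
A centered $Y\in\cP_2$ can be written as
$\sum_{j\ge0}(\mu_j(N_j^2-1)+b_jN_j)$, with $\mu_0=0$ and
$|\mu_1|\ge|\mu_2|\ge\cdots$. For $\phi\in C^2$ with $\phi(0)=\phi'(0)=0$, put
\[
\mathcal{K}_Y(\phi)=\sum_j\Bigl(\phi(\mu_j)
+\frac{b_j^2}4\,\frac{\phi'(\mu_j)}{\mu_j}\Bigr),
\]
where the quotient means $\phi''(0)$ if $\mu_j=0$. The cumulant of $Y$ of order
$l\ge2$ is $2^{l-1}(l-1)!\,\mathcal{K}_Y(x^l)$.

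In the first case, a subsequential limit $Y\in\cP_2$ has mean $0$ and variance
$1$, and $\E Y^4\le3$ by Fatou's lemma. So $\mathcal{K}_Y(x^4)\le0$, all
$\mu_j$ vanish, and $Y$ is Normal.

In the second case, by uniform integrability it suffices to show that finitely
many moments determine the law of $Z$ within $\cP_2$. Suppose instead that
$Y_n\in\cP_2$ has the same first $n$ moments as $Z$, but a different law. Let
$\mu_{n,j}$ be its coefficients, and let $\nu_1,\dots,\nu_r$ be the nonzero
coefficients $\mu_j$ of $Z$. We have $|\mu_{n,j}|\le C/\sqrt j$, and we may
assume that $\mu_{n,j}$ converges for each $j$. Also
$|\mathcal{K}_{Y_n}(\phi)|\le C\sup_{[-C,C]}|\phi''|$, so polynomial
approximation gives $\mathcal{K}_{Y_n}(\phi)\to\mathcal{K}_Z(\phi)$ for all
$\phi$. Taking $\phi$ equal to $1$ near a nonzero point and of small support
counts the coefficients that converge to that point. Hence
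$\mu_{n,1},\dots,\mu_{n,r}$ converge to $\nu_1,\dots,\nu_r$ in some order, and
the remaining coefficients tend to $0$ uniformly.

Let $\phi_n(x)=x^4\prod_{j\le r}(x-\nu_j)^2(x-\mu_{n,j})^2$. For large $n$,
$\mathcal{K}_{Y_n}(\phi_n)=\mathcal{K}_Z(\phi_n)=0$. On a fixed punctured
neighborhood of $0$, both $\phi_n(x)$ and $\phi_n'(x)/x$ are positive. Therefore
$\mu_{n,j}=0$ for $j>r$. Now $\mathcal{K}_{Y_n}$ and $\mathcal{K}_Z$ vanish on
all polynomial multiples of $\phi_n$, and they agree in degrees up to $4r+4$.
So $Y_n$ and $Z$ have the same cumulants of all orders. As $Z$ has an
exponential moment, they have the same law, a contradiction.
\end{proof}

\subsection{Convergence in a finite sum of Wiener chaoses}

In a fixed chaos, asymptotic normality is characterized by the second
derivative \cite{NPR}. The next theorem gives the corresponding statement for
every degree, and it allows sums of chaoses.

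\begin{theorem}\label{thm_converse}(Degree characterization)
Let $X_n\in\mathcal{H}_0\oplus\cdots\oplus\mathcal{H}_q$ be bounded in
$L^2(\Omega)$, and let $1\le k<q$. The following are equivalent.
\begin{enumerate}
\item $\eps_k(X_n)\to0$.
\item $d_W(X_n,\cP_k)\to0$.
\item Every subsequential limit in law belongs to $\cP_k$.
\item Every subsequential limit $Z$ satisfies $\|Z\|_p=o(p^{(k+1)/2})$ as
$p\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications $1\Rightarrow2\Rightarrow3$ were seen in Corollary
\ref{cor_seq}, and $3\Rightarrow4$ is hypercontractivity. For $4\Rightarrow1$
we use a moment lower bound of the kind found in \cite{AG} and \cite{Lat}: if
$X$ has degree at most $q$ and $p\ge2$, then
\begin{equation}\label{eqn_lower}
p^{(k+1)/2}\eps_k(X)\le C_q\|X\|_p .
\end{equation}
To prove it, we may assume that $X=f(N)$ depends on finitely many variables.
Let $e^{-t}=1/\sqrt2$. On polynomials of degree at most $q$, both $J_{k+1}$ and
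$T_t^{-1}$ are polynomials in $T_t$, with coefficients bounded in terms of $q$.
By Mehler's formula they have norm at most $C_q$ in every $L^p$, also for
polynomials with values in a normed space.

Fix $x$ and put $g(x)=T_t\nabla^{k+1}f(x)$. The chaos component of order $k+1$
of $f((x+N')/\sqrt2)$ is the multiple integral of $c_kg(x)$, with $c_k>0$. For
a unit vector $v$, its conditional expectation given $\langle v,N'\rangle$ is
$c_k\langle g(x),v^{\otimes(k+1)}\rangle H_{k+1}(\langle v,N'\rangle)$. The
Hermite polynomial $H_{k+1}$ has $L^p$ norm at least $c\,p^{(k+1)/2}$.
Optimizing over $v$ and using polarization,
\[
p^{(k+1)/2}\|g(x)\|_\op\le C_q\bigl\|f\bigl((x+N')/\sqrt2\bigr)\bigr\|_p .
\]
Take the Gaussian $L^p$ norm in $x$ and use $\nabla^{k+1}f=T_t^{-1}g$. This
gives (\ref{eqn_lower}).

Along a subsequence converging in law to $Z$, all moments converge. So
(\ref{eqn_lower}) gives $\varlimsup\eps_k(X_n)\le C_qp^{-(k+1)/2}\|Z\|_p$ along
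that subsequence. Let $p\to\infty$, and conclude by tightness.
\end{proof}

\subsection{Linear and bilinear functionals of Gaussian subordinated fields}

Let $G_t=W(K_t)$, $t\in\R$, be a stationary Gaussian process with continuous
covariance $\gamma(t)=\E[G_0G_t]$ and $\gamma(0)=1$. The bounds below need no
chaos expansion and no regular variation of $\gamma$.

\begin{corollary}\label{cor_fields}
Let $\eta\in(0,1)$.
\begin{enumerate}
\item Let $f\in C^{k+1}$ have bounded $f^{(k+1)}$, and let
$X_T=\int_0^Tf(G_t)\,dt$ have variance $\sigma_T^2>0$. Then
\[
d_W\Bigl(\frac{X_T}{\sigma_T},\cP_k\Bigr)\le C_{k,\eta}
\Bigl(\frac{\|f^{(k+1)}\|_\infty}{\sigma_T}
\int_{-T}^T|\gamma(t)|^{(k+1)/2}dt\Bigr)^{1-\eta}.
\]
\item Suppose $\gamma\in L^1(\R)$. Let $f\in C^3$ have bounded $f',f'',f'''$,
with $\E f(G_0)=0$. Let $w$ be a bounded symmetric kernel of compact support,
with $\|w\|_{L^2(\R^2)}=1$ and $\omega:=\sup_s\|w(s,\cdot)\|_2\le1$. Then
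$X=\iint w(s,t)f(G_s)f(G_t)\,ds\,dt$ satisfies
\[
d_W(X,\cP_2)\le C\omega^{1-\eta},
\]
where $C$ depends only on $f$, $\gamma$ and $\eta$.
\end{enumerate}
\end{corollary}
\begin{proof}
For $v\in\HH$ put $(Kv)(t)=\langle K_t,v\rangle_\HH$. Then $KK^*$ is
convolution with $\gamma$. By Young's inequality, for $p\ge2$ and $\|v\|\le1$,
\begin{equation}\label{eqn_young}
\int_0^T|Kv|^p\le\int_{-T}^T|\gamma|^{p/2},
\end{equation}
and the same holds with both integrals over $\R$. Since
\[
\langle D^{k+1}X_T,v_1\otimes\cdots\otimes v_{k+1}\rangle
=\int_0^Tf^{(k+1)}(G_t)\prod_i(Kv_i)(t)\,dt,
\]
the first point follows from H\"older's inequality, (\ref{eqn_young}) and
Theorem \ref{thm_main}.

For the second, regard $w$ as an operator on $L^2(\R)$. Put $F=f(G)$ and
$F_j=f^{(j)}(G)(Kv)^j$, where $\|v\|\le1$. Then
\[
\langle D^3X,v^{\otimes3}\rangle=2\langle F_3,wF\rangle+6\langle F_2,wF_1\rangle .
\]
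By (\ref{eqn_young}), the last term is at most
$6\omega\|F_2\|_1\|F_1\|_2\le C\omega$ in absolute value, and the first is at
most $C\|wF\|_{L^p(\R)}$ for any $p\ge2$. For each $s$, the r.v.\ $(wF)(s)$ is
centered and its Malliavin derivative has norm at most $C\|w(s,\cdot)\|_2$.
Gaussian concentration gives
\[
\E\|wF\|_{L^p(\R)}^p\le C_p\int\|w(s,\cdot)\|_2^p\,ds\le C_p\,\omega^{p-2}.
\]
Hence $\eps_2(X)\le C_p\,\omega^{1-2/p}$, by polarization. Also
$\operatorname{Var}X\le\E\|DX\|^2\le C\,\E\|wF\|_{L^2(\R)}^2\le C$. Take $p$
large and apply Theorem \ref{thm_main} with $\eta/2$.
\end{proof}

\begin{remark}
In the first point, suppose $\gamma\ge0$ and $\gamma(t)\sim t^{-\alpha}$ with
$\frac1{k+1}<\alpha<\frac1k$. Suppose also that $f$ has Hermite rank $k$ and is
not a polynomial of degree $k$. Then $\sigma_T$ is of order $T^{1-k\alpha/2}$,
and we obtain the rate $T^{-\alpha/2+o(1)}$. Discarding the chaoses of order
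above $k$ makes the larger $L^2$ error $T^{-(1-k\alpha)/2}$, whose exponent
vanishes as $\alpha\uparrow1/k$.
\end{remark}

\end{document}
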